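\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{them}{Theorem}[section]
\newtheorem{prop}[them]{Proposition}
\newtheorem{lem}[them]{Lemma}
\newtheorem{cor}[them]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[them]{Definition}
\newtheorem{rem}[them]{Remark}
\newtheorem{ex}[them]{Example}
\newtheorem{question}[them]{Question}
\numberwithin{equation}{section}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ed}[1]{\langle #1\rangle}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\title{A McAlister theory for Ehresmann monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend McAlister's covering theorem, its finite version, his
$P$-theorem and O'Carroll's embedding theorem to Ehresmann monoids and to
left Ehresmann monoids. We use an intrinsic notion of proper, which agrees
with the classical one for inverse and for (left) restriction monoids.

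Every (left) Ehresmann monoid has a proper (left) adequate cover of the
form $P(G,\X,\Y,\Z)$. This is McAlister's construction with two
distinguished subsets in place of one, and it lies inside a semidirect
product of a semilattice by a group. We characterise the monoids so
constructed. A finite (left) Ehresmann monoid has a finite cover of this
form exactly when its idempotents are all projections; in particular,
every finite adequate monoid has one. Finally, we give a decidable
criterion for a finite (left) Ehresmann monoid to have a finite proper
cover of any kind.
\end{abstract}

\maketitle

\section{Introduction}

Theorems of McAlister \cite{M1,M2} and O'Carroll \cite{O} reduce much of
the study of inverse semigroups to that of groups and semilattices. Every
inverse semigroup has a proper (that is, $E$-unitary) cover, which may be
taken to be finite if the semigroup is. The proper inverse semigroups are
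exactly the $P$-semigroups $P(G,\X,\Y)$, and each of them embeds in a
semidirect product of a semilattice by a group. Much of this theory has
been carried over to (left) ample and (left) restriction semigroups
\cite{F2,L1,CG,AGGS}. In all these classes the ample identity
$ae=(ae)^+a$ allows the projections in a product to be collected at one
end.

That identity is not available in Fountain's adequate monoids \cite{F1}
or in Lawson's Ehresmann monoids \cite{L2}, and here the search for a
corresponding theory has taken another course. Branco, Gomes and Gould
\cite{BGG,GG,BGG2} replaced semidirect products by quotients
$\mathcal P_\ell(T,X)$ and $\mathcal P(T,X)$ of free products. They showed
that every (left) Ehresmann monoid has a cover of this form with $T$ a
free monoid, and these covers are (left) adequate \cite{GG,BGGW}.
Kudryavtseva and Laan \cite{KL} defined proper Ehresmann semigroups by
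means of factorisations into elements with three coordinates, and
described them by paths in labelled graphs. Recently Gomes, Gould and Wang
\cite{GGW} proved a $P$-theorem for left Ehresmann monoids with a proper
basis.

Central parts of the classical picture have remained missing. The covers
just mentioned are infinite, even for a finite monoid. The $P$-theorem of
\cite{GGW} is one-sided and does not contain McAlister's
(Remark~\ref{rem:compare}). Semidirect products by groups have, as far as
we know, entered only through the theorem of Gould and Johnson \cite{GJ}
that a free Ehresmann monoid embeds, as a monoid, in an $E$-unitary
inverse monoid. The purpose of this paper is to supply these parts, in the
one-sided and two-sided cases at once.

Let $\sigma$ be the least congruence identifying all the projections. In a
proper inverse monoid, $\sigma$-related elements are compatible, each
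$\sigma$-class is a semilattice, and
\[(a\wedge b)(c\wedge d)=ac\wedge bd\qquad (a\,\sigma\, b,\ c\,\sigma\, d).\]
The last two properties survive in free Ehresmann monoids. The first
survives in the weaker form that $\sigma$ is \emph{generated}, as a
monoid, by the compatible pairs. We take these properties, together with
the requirement that the projections form a $\sigma$-class, as the
definition of \emph{proper}. The corresponding change in McAlister's
construction is to use two subsets $\Y,\Z$ of a semilattice $\X$ acted on
by a group $G$:
\[P(G,\X,\Y,\Z)=\{(A,g):A\in\Y,\ g^{-1}A\in\Z\},\qquad
(A,g)(B,h)=(A\wedge gB,gh).\]
The axioms for such a quadruple, and the meaning of \emph{tight}, are
given in Section~\ref{sec:P}.

\medskip
\noindent{\bf Main Theorem} {\em Let $M$ be a (left) Ehresmann monoid.
\begin{enumerate}
\item $M$ has a proper (left) adequate cover $P(G,\X,\Y,\Z)$.
\item If $M$ is finite, then $G$ and $\X$ can be chosen finite if and only
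if every idempotent of $M$ is a projection.
\item $M$ is proper and (left) adequate, with $M/\sigma$ embeddable in a
group, if and only if $M\cong P(G,\X,\Y,\Z)$ for a tight quadruple.
\item If $M$ is proper, then it embeds as a semigroup in a two-sided
semidirect product of a semilattice by $M/\sigma$.
\item It is decidable whether a finite $M$ has a finite proper cover.
\end{enumerate}}
\medskip

Some consequences do not depend on any choice of definition. Every
Ehresmann monoid has an adequate cover that is a subsemigroup of an
$E$-unitary inverse semigroup. For a finite adequate monoid that inverse
semigroup can be finite, so the division given by Ash's theorem \cite{Ash}
can be made to respect both unary operations. The morphic images of finite
adequate monoids are exactly the finite Ehresmann monoids in which every
idempotent is a projection; this is a finite counterpart of Kambites'
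theorem \cite{K1,K2} that free Ehresmann monoids are adequate.

We owe several ideas to earlier work. Ash's theorems were applied to
finite covers in \cite{AGGS}; see also \cite{FPW}. Our covers are built
from subgraphs of a Cayley graph, as in Margolis and Meakin \cite{MM},
closed under expansions in the manner of Stephen \cite{St}. They are
relatives of the pretzel monoids of Heath, Kambites and Szak\'acs
\cite{HKS}. Our proof of the $P$-theorem follows the spirit of
\cite{Mu,O}. To make the finite covers proper we use the groups with which
Auinger, Bitterlich and Otto \cite{ABO} solved the finite $F$-inverse
cover problem.

The paper is arranged as follows. Section~\ref{sec:pre} fixes terminology
and states the four outside theorems on which the covers rest.
Section~\ref{sec:proper} introduces proper monoids and embeds them in
two-sided semidirect products, and Section~\ref{sec:P} proves the
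$P$-theorem. In Section~\ref{sec:adequate} we construct adequate covers,
and in Section~\ref{sec:covers} we show how to make them proper and, where
possible, finite. Section~\ref{sec:criterion} settles the existence of
finite proper covers in general. Section~\ref{sec:main} assembles the Main
Theorem and raises some questions.

\section{Background and preliminaries}\label{sec:pre}

\subsection{Ehresmann and adequate monoids}
A \emph{left Ehresmann monoid} is a monoid $M$ with a unary operation $+$
satisfying
\[x^+x=x,\qquad (x^+y^+)^+=x^+y^+=y^+x^+,\qquad (xy)^+=(xy^+)^+.\]
Its \emph{projections} form a semilattice $E=\{a^+:a\in M\}$, and $a^+$ is
the least left identity for $a$ in $E$. For $e\in E$ we have
$(ea)^+=ea^+$ and
\begin{equation}\label{eq:mono}
(aeb)^+=(ab^+e)^+\leq (ab^+)^+=(ab)^+.
\end{equation}
An \emph{Ehresmann monoid} has a further unary operation $*$, with the
same image $E$, satisfying the dual identities. Morphisms of (left)
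Ehresmann monoids preserve the unary operations. A \emph{cover} of $M$ is
a surjective morphism $N\to M$ that is injective on projections. We write
$\sigma$ for the least monoid congruence containing $E\times E$.

A monoid is \emph{left adequate} if its idempotents commute and for each
$a$ there is an idempotent $a^+$ such that $a^+a=a$ and
\[ya=za\ \Longrightarrow\ ya^+=za^+.\]
Then $a^+$ is unique, the monoid is left Ehresmann, and every idempotent
is a projection. A monoid is \emph{adequate} if it also satisfies the dual
condition, in which case it is Ehresmann.

A left Ehresmann monoid is \emph{left restriction} if $ae=(ae)^+a$ for all
$a\in M$ and $e\in E$. Equivalently, it is isomorphic to a monoid of
partial maps, where $a^+$ is the identity on the domain of $a$. It is
\emph{classically proper} if $a\,\sigma\,b$ and $a^+=b^+$ imply $a=b$. For
\emph{restriction} monoids and their classical properness one adds the
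dual conditions. For inverse monoids, classically proper means
$E$-unitary.

A statement containing ``(left)'' is to be read in two ways: for left
Ehresmann monoids, ignoring every mention of $*$, and for Ehresmann
monoids. We call these the one-sided and two-sided cases.

\subsection{Graphs, and four theorems}
Graphs are directed and may have loops and multiple edges. A \emph{path}
follows edges forwards, whereas a \emph{walk} may also follow them
backwards. A path visits the strong components of the graph that it spans
one after another, each in a single stretch. Consecutive components are
joined by just one edge, and these joining edges are the only edges lying
on no closed path. If a finite strong component has an edge, then at each
of its vertices there is a closed path using exactly the edges of the
component.

\begin{them}[Simon; see {\cite[Theorem VIII.7.1]{Ei}}]\label{thm:simon}
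Assign to the edges of a graph values in a monoid, and extend to paths by
multiplication. Suppose that the values of the closed paths are commuting
idempotents. Then two paths with the same initial vertex, the same
terminal vertex and the same set of edges have the same value.
\end{them}

The next statement combines Ash's theorem with McAlister's finite covering
theorem.

\begin{them}[\cite{Ash,M1}]\label{thm:ash}
A finite semigroup whose idempotents commute is a morphic image of a
subsemigroup of a finite $E$-unitary inverse semigroup.
\end{them}

If a group is generated by the edges of a graph, then every walk has a
\emph{value} in the group, a backward step contributing the inverse of its
edge. The following is the main lemma of \cite{ABO}.

\begin{them}[Auinger, Bitterlich and Otto]\label{thm:abo}
For every finite connected graph $\Delta$ there is a finite group $H$,
generated by the edges of $\Delta$, with the following properties.
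\begin{enumerate}
\item[(a)] Each automorphism of $\Delta$ induces an automorphism of $H$.
\item[(b)] For each set $B$ of edges there is an endomorphism $\rho_B$ of
$H$ fixing the edges in $B$ and sending the others to $1$. Hence for
$h\in H$ there is a least set $C(h)$ of edges generating a subgroup that
contains $h$.
\item[(c)] If $h$ is the value of a walk from $s$ to $t$, then it is the
value of a walk from $s$ to $t$ whose set of edges is $C(h)$.
\end{enumerate}
\end{them}

Notice that $C(\rho_B(h))\subseteq C(h)$.

\begin{them}[Brown \cite{Br}]\label{thm:brown}
Let $S$ be a semigroup with a morphism to a finite semigroup. If the
preimage of each idempotent is locally finite, then $S$ is locally finite.
\end{them}

\section{Proper Ehresmann monoids}\label{sec:proper}

In this section $M$ is a (left) Ehresmann monoid with projections $E$. We
define properness, compare it with the classical notion, and prove our
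first embedding theorem.

Elements $a,b\in M$ are \emph{compatible} if $a^+b=b^+a$ and, in the
two-sided case, also $ab^*=ba^*$. Compatible elements are
$\sigma$-related.

\begin{defn}\label{defn:proper}
A \emph{meet grading} of $M$ by a monoid $T$ is a monoid morphism
$\varphi:M\to T$, together with a semilattice operation $\wedge$ on each
non-empty fibre $M_t=\varphi^{-1}(t)$, such that $M_1=E$ and the
\emph{interchange law}
\[(a\wedge b)(c\wedge d)=ac\wedge bd\qquad(a,b\in M_s,\ c,d\in M_t)\]
holds. We call $\varphi(a)$ the \emph{degree} of $a$. The grading is
\emph{tight} if every pair of elements of equal degree is a product, in
$M\times M$, of compatible pairs. We say that $M$ is \emph{proper} if it
has a tight meet grading.
\end{defn}

We write $a\leq b$ if $a$ and $b$ have the same degree and $a\wedge b=a$.

\begin{lem}\label{lem:basic}
In a meet grading the following hold.
\begin{enumerate}
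\item[(i)] $e\wedge f=ef$ for $e,f\in E$.
\item[(ii)] The order $\leq$ is compatible with multiplication, and
$ea,ae\leq a$ for $e\in E$.
\item[(iii)] If $p\leq ab$ and $p\leq cd$, where $\varphi(a)=\varphi(c)$
and $\varphi(b)=\varphi(d)$, then $p\leq ad$.
\item[(iv)] If $a$ and $b$ are compatible, then $a\wedge b=a^+b$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We use the Eckmann--Hilton argument. As $e\wedge 1$ is idempotent,
$e=e1\wedge 1e=(e\wedge 1)^2=e\wedge 1$. Hence
$e\wedge f=e1\wedge 1f=(e\wedge1)(1\wedge f)=ef$.

(ii) This follows from the interchange law and $e\leq 1$.

(iii) We have $p\leq ab\wedge cd=(a\wedge c)(b\wedge d)\leq ad$.

(iv) Both $a^+a\wedge b^+b$ and $b^+a\wedge a^+b$ equal
$a^+b^+(a\wedge b)$.
\end{proof}

We refer to (iii) as \emph{splicing}. The kernel of a meet grading
contains $\sigma$, and equals $\sigma$ if the grading is tight. In that
case $\wedge$ is determined by (iv) and the interchange law. So properness
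involves no choice of extra structure.

\begin{prop}\label{prop:classical}
A (left) restriction monoid is proper if and only if it is classically
proper. In particular, an inverse monoid is proper if and only if it is
$E$-unitary.
\end{prop}
\begin{proof}
Regard a left restriction monoid $M$ as a monoid of partial maps. Two maps
are compatible exactly when they agree wherever both are defined, so a
product of compatible pairs is compatible. If $M$ is proper, then
$\sigma$-related elements are therefore compatible, and are equal when
they have the same domain.

Conversely, let $M$ be classically proper. If $a\,\sigma\,1$ then $a=a^+$.
If $a\,\sigma\,b$, then $a^+b$ and $b^+a$ are $\sigma$-related and have
the same domain. So $a$ and $b$ are compatible, and their intersection
$a^+b$ lies in their $\sigma$-class. Intersection of compatible partial
maps satisfies the interchange law, so $M\to M/\sigma$ is a tight meet
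grading. For restriction monoids, combine this argument with its dual.
\end{proof}

Let $T$ act on both sides of a semilattice $Y$ by commuting endomorphisms.
The \emph{two-sided semidirect product} \cite{RT} is $Y\times T$ with
multiplication $(f,s)(g,t)=((f\cdot t)\wedge(s\cdot g),st)$.

\begin{them}\label{thm:embed}
If $M$ has a meet grading by $T$, then $M$ embeds as a semigroup in a
two-sided semidirect product of a semilattice $Y$ by $T$. If $M$ and $T$
are finite, so is $Y$.
\end{them}
\begin{proof}
Let $Y$ consist of all functions from $T\times T$ to subsets of $M$, under
pointwise intersection, with $(s\cdot f\cdot t)(u,v)=f(us,tv)$. Put
\[f_a(u,v)=\{p\in M:p\leq xay\text{ for some }x\in M_u,\ y\in M_v\}.\]
For $a\in M_s$ and $b\in M_t$ it is clear that
$f_{ab}(u,v)\subseteq f_a(u,tv)\cap f_b(us,v)$. Conversely, if
$p\leq(xa)y$ and $p\leq x'(by')$ with $x\in M_u$, $y\in M_{tv}$,
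$x'\in M_{us}$ and $y'\in M_v$, then splicing gives $p\leq xaby'$. Thus
$a\mapsto(f_a,\varphi(a))$ is a morphism. It is injective because
$M_1=E$, so that $f_a(1,1)=\{p:p\leq a\}$.
\end{proof}

\section{Monoids $P(G,\X,\Y,\Z)$ and a structure theorem}\label{sec:P}

We now describe the (left) adequate monoids having a meet grading by a
group.

\begin{defn}\label{defn:quad}
Let a group $G$ act by automorphisms on a semilattice $\X$, let
$\Y,\Z\subseteq\X$, and put $P_g=\Y\cap g\Z$. We call $(G,\X,\Y,\Z)$ a
\emph{(left) McAlister quadruple} if the following hold, with (Q4)
required only in the two-sided case.
\begin{enumerate}
\item[(Q1)] Some $\varepsilon\in P_1$ is an upper bound for $\Y\cup\Z$.
\item[(Q2)] If $A,A'\in P_g$ and $B\in P_h$, then $A\wedge A'\in P_g$ and
$A\wedge gB\in P_{gh}$.
\item[(Q3)] For each $B\in\Y$ there is $B^+\in P_1$ with $B\leq B^+$ such
that, for all $A,C\in\Z$, if $A\wedge B\leq C$ then $A\wedge B^+\leq C$.
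\item[(Q4)] For each $B\in\Z$ there is $B^*\in P_1$ with $B\leq B^*$ such
that, for all $A,C\in\Y$, if $A\wedge B\leq C$ then $A\wedge B^*\leq C$.
\end{enumerate}
We write $P(G,\X,\Y,\Z)$ for the subsemigroup $\{(A,g):A\in P_g\}$ of the
semidirect product $\X\rtimes G$.
\end{defn}

One may think of $\Y$ as the future, $\Z$ as the past and $P_1$ as the
present. Then (Q3) and (Q4) say that past and future communicate only
through the present. If $\Y=\Z$ is a principal order ideal, all the axioms
hold with $B^+=B^*=B$, and we obtain McAlister's $P(G,\X,\Y)$.

\begin{them}\label{thm:P}
For a (left) McAlister quadruple, $P=P(G,\X,\Y,\Z)$ is a (left) adequate
monoid with
\[(A,g)^+=(A^+,1),\qquad (A,g)^*=((g^{-1}A)^*,1).\]
It has a meet grading given by $(A,g)\mapsto g$ and
$(A,g)\wedge(B,g)=(A\wedge B,g)$.

Conversely, a (left) adequate monoid $M$ with a meet grading by a group
$G$ is isomorphic, together with its grading, to some $P(G,\X,\Y,\Z)$. If
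$M$ and $G$ are finite, then $\X$ may be taken finite.
\end{them}

\begin{proof}
By (Q1) and (Q2), $P$ is a monoid with identity $(\varepsilon,1)$. Its
idempotents are the elements of degree $1$, and they commute. Let
$b=(B,h)\in P$. Then $(B^+,1)b=b$. If $(Y,g)b=(Z,g')b$, then $g=g'$ and
\[g^{-1}Y\wedge B=g^{-1}Z\wedge B,\qquad\text{where }g^{-1}Y,\,g^{-1}Z\in\Z.\]
Two applications of (Q3) give $g^{-1}Y\wedge B^+=g^{-1}Z\wedge B^+$, that
is, $(Y,g)(B^+,1)=(Z,g)(B^+,1)$. So $P$ is left adequate, and (Q4) gives
the dual. The interchange law is immediate.

For the converse, let $\varphi:M\to G$ be a meet grading. Let $\X$ be the
semilattice of all subsets of $G\times M$ under intersection, with $G$
acting by left multiplication on the first coordinate. For $a\in M$ put
\[A_a=\{(h,p):p\leq xay\text{ for some }x,y\in M\text{ with }
\varphi(x)=h^{-1}\}.\]
Notice that $(1,a)\in A_a$. We claim that for $a,b,a'\in M$ with
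$\varphi(a')=\varphi(a)$,
\begin{equation}\label{eq:A}
A_{ab}=A_a\cap\varphi(a)A_b,\qquad A_{a\wedge a'}=A_a\cap A_{a'},\qquad
A_a\subseteq A_{a'}\iff a\leq a'.
\end{equation}
In both equalities the left side is clearly contained in the right. If
$p\leq xay$ and $p\leq x'by'$ with $\varphi(x')=\varphi(xa)$, then
$\varphi(y)=\varphi(by')$ by cancellation in $G$, and splicing gives
$p\leq xaby'$. If $p\leq xay$ and $p\leq x'a'y'$ with
$\varphi(x)=\varphi(x')$, then $\varphi(y)=\varphi(y')$ and
$p\leq(x\wedge x')(a\wedge a')(y\wedge y')$. Lastly, if $(1,a)\in A_{a'}$,
then $a\leq xa'y$ with $x,y\in M_1=E$, so $a\leq a'$. This proves
\eqref{eq:A}. Hence $a\mapsto(A_a,\varphi(a))$ embeds $M$ in
$\X\rtimes G$ and preserves meets.

Put $\Y=\{A_a:a\in M\}$ and $\Z=\{\varphi(a)^{-1}A_a:a\in M\}$. We show
that
\begin{equation}\label{eq:full}
P_g=\{A_c:\varphi(c)=g\}.
\end{equation}
One inclusion is clear. For the other, suppose that $A_a=kA_b$ with
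$k=g\varphi(b)^{-1}$. As $(1,a)\in kA_b$, we have $a\leq xby$ with
$\varphi(x)=k$. The element $c=xb$ has degree $g$, and
\[A_a\subseteq A_{cy}\subseteq A_c=A_x\cap kA_b\subseteq A_a.\]
Thus \eqref{eq:full} holds, and the image of $M$ is all of
$\{(A,g):A\in P_g\}$. Now \eqref{eq:A} gives (Q2), and also (Q1) with
$\varepsilon=A_1$.

For (Q3), given $B=A_b$ take $B^+=A_{b^+}$, which contains $B$ as
$b=b^+b$. Let $A=\varphi(a)^{-1}A_a$ and $C=\varphi(c)^{-1}A_c$, and
suppose that $A\cap B\subseteq C$. Since $A\cap B=\varphi(a)^{-1}A_{ab}$
contains $(\varphi(a)^{-1},ab)$, we have $ab\leq xcy$ for some $x,y$ with
$\varphi(xc)=\varphi(a)$. Splicing this with $ab\leq ab$ gives
$ab\leq xcb$, that is, $ab=(a\wedge xc)b$. As $M$ is left adequate,
$ab^+=(a\wedge xc)b^+\leq xc$. Therefore
\[A\cap B^+=\varphi(a)^{-1}A_{ab^+}\subseteq\varphi(a)^{-1}A_{xc}
\subseteq\varphi(a)^{-1}\varphi(x)A_c=C.\]

For (Q4), given $B=\varphi(b)^{-1}A_b$ take $B^*=A_{b^*}$. If
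$A_a\cap B\subseteq A_c$, then $ba\leq xcy$ with $\varphi(x)=\varphi(b)$.
Splicing gives $ba=b(a\wedge cy)$, whence $b^*a\leq cy$ and
$A_a\cap B^*=A_{b^*a}\subseteq A_c$.

Finally, a monoid isomorphism between (left) adequate monoids preserves
the unary operations.
\end{proof}

We call a quadruple \emph{tight} if the grading of $P(G,\X,\Y,\Z)$ is
tight. This means that for $A,B\in P_g$ there are a factorisation
$g=g_1\cdots g_n$ and elements $A_i,B_i\in P_{g_i}$ such that
\[A=\bigwedge_i g_1\cdots g_{i-1}A_i,\qquad
B=\bigwedge_i g_1\cdots g_{i-1}B_i,\qquad A_i^+\wedge B_i=B_i^+\wedge A_i,\]
together with the dual of the last condition in the two-sided case.

\begin{cor}\label{cor:P}
A monoid $M$ is (left) adequate and proper, with $M/\sigma$ embeddable in
a group, if and only if $M\cong P(G,\X,\Y,\Z)$ for a tight (left)
McAlister quadruple. Every finite proper (left) adequate monoid has this
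form with $G=M/\sigma$ and $\X$ finite.
\end{cor}
\begin{proof}
The first statement follows from Theorem~\ref{thm:P}, since the kernel of
a tight grading is $\sigma$. If $M$ is finite and (left) adequate, then
each idempotent of $M/\sigma$ lifts to an idempotent of $M$, which is a
projection. So $M/\sigma$ is a finite monoid with one idempotent, that is,
a group.
\end{proof}

\section{Adequate covers}\label{sec:adequate}

In this section we construct (left) adequate covers of a (left) Ehresmann
monoid $M$ inside semidirect products. We fix the following data:
\begin{itemize}
\item a set $X$, disjoint from $E$, with a map $X\to M$ whose image
together with $E$ generates $M$ as a monoid;
\item a map from $X$ to a group $G$, and a morphism of groups $G\to Q$.
\end{itemize}
Let $W$ be the free semigroup on $X\cup E$. We obtain morphisms
$\theta:W\to M$, $\gamma:W\to G$ and $q:W\to Q$, where $\gamma$ and $q$
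send every letter in $E$ to $1$. We assume that
\begin{equation}\label{eq:pure}
q(p)=1\ \Longrightarrow\ \theta(p)\in E\qquad(p\in W).
\end{equation}
For $p\in W$ we write $p^+$ and $p^*$ for the \emph{letters}
$\theta(p)^+$ and $\theta(p)^*$.

Let $\Gamma$ be the graph on $Q$ with an edge $(v,c)$ from $v$ to $vq(c)$
for each $v\in Q$ and $c\in X\cup E$. The group $Q$ acts on $\Gamma$ by
left multiplication. Let $\ed p$ be the set of edges of the path from $1$
labelled $p$, so that $v\ed p$ is the set of edges of the path from $v$
labelled $p$. By \eqref{eq:pure} and Theorem~\ref{thm:simon},
\begin{equation}\label{eq:simon}
\ed p=\ed{p'}\text{ and }q(p)=q(p')\ \Longrightarrow\
\theta(p)=\theta(p').
\end{equation}

Consider the following rules, in which $v\in Q$, $x\in X$, $e\in E$ and
$s,s'\in W$. Rule (R3) is used only in the two-sided case.
\begin{enumerate}
\item[(R0)] From $v\ed x$ deduce $v\ed{1x1}$.
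\item[(R1)] From $v\ed s$ deduce $v\ed{s'}$, provided that $q(s)=q(s')=1$
and $\theta(s)\leq\theta(s')$ in $E$.
\item[(R2)] From $v\ed{xe}$ deduce $v\ed{(xe)^+x}$.
\item[(R3)] From $v\ed{ex}$ deduce $v\ed{x(ex)^*}$.
\end{enumerate}
To \emph{apply} a rule to a set of edges containing its premise is to
adjoin its conclusion. Let $\cl A$ be the least set containing $A$ that is
closed under the rules. Any finite part of $\cl A$ is reached from $A$ by
finitely many applications. The closed sets form a semilattice
$\mathcal C$ under $A\wedge B=\cl(A\cup B)$, on which $G$ acts through
$Q$. Put
\[[p]=(\cl\ed p,\gamma(p))\in\mathcal C\rtimes G,\qquad N=\{[p]:p\in W\}.\]
Then $[p][p']=[pp']$, so $N$ is a subsemigroup of $\mathcal C\rtimes G$.

\begin{them}\label{thm:adequate}
The semigroup $N$ is a (left) adequate monoid with $[p]^+=[p^+]$ and
$[p]^*=[p^*]$. Its projections are the elements $[e]$ with $e\in E$, and
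these are exactly its elements with second coordinate $1$. The map
$[p]\mapsto\theta(p)$ is a cover of $M$.
\end{them}

We prove this through a sequence of lemmas. Each is stated for paths from
$1$ and holds, by translation, for paths from any vertex.

\begin{lem}\label{lem:expand}
The result of applying a rule to $\ed p$ is $\ed{p'}$ for some $p'\in W$
with $q(p')=q(p)$ and $\theta(p')=\theta(p)$.
\end{lem}
\begin{proof}
For (R0), insert the letter $1$ on both sides of an occurrence of the edge
$(v,x)$. For (R1), insert $s$ at a point where the path visits $v$. This
does not change the set of edges, so by \eqref{eq:simon} it does not
change the value in $M$. Now insert $s'$ after $s$, and note that
$\theta(ss')=\theta(s)$. For (R2), insert $e$ after an occurrence of
$(v,x)$; again neither the set of edges nor the value changes. Then insert
$(xe)^+$ before that occurrence. Rule (R3) is dual.
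\end{proof}

\begin{lem}\label{lem:value}
If $[p]=[p']$, then $\theta(p)=\theta(p')$.
\end{lem}
\begin{proof}
Choose a finite sequence of applications leading from $\ed p$ to a set
containing $\ed{p'}$, and another leading from $\ed{p'}$ to a set
containing $\ed p$. Starting from $\ed p$, perform the first and then the
second. Starting from $\ed{p'}$, perform the second and then the first.
We reach the same set, so Lemma~\ref{lem:expand} and \eqref{eq:simon}
give the result.
\end{proof}

\begin{lem}\label{lem:dom}
We have $(1,p^+)\in\cl\ed p$.
\end{lem}
\begin{proof}
For a single letter this is trivial or follows from (R0) and (R2). Let
$p=cp'$ with $c$ a letter. By induction $(q(c),p'^+)\in\cl\ed p$. Since
$p^+=(cp'^+)^+$, we may apply (R1) if $c\in E$, and (R2) if $c\in X$.
\end{proof}

For $y,a\in W$, let $K(y,a)$ be the set of edges of the strong component
of $q(y)$ in the graph $\ed{ya}$.

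\begin{lem}\label{lem:junction}
We have $K(y,a)\subseteq\cl\ed{ya^+}$.
\end{lem}
\begin{proof}
We may assume that $K=K(y,a)$ is non-empty. Write $y=y_1y_2$, where $y_1$
or $y_2$ may be empty, so that the path $ya$ first meets the component at
$v=q(y_1)$. Then $K\subseteq v\ed{y_2a}$. Let $l$ label a closed path at
$v$ with $v\ed l=K$. By \eqref{eq:simon},
$\theta(l)\theta(y_2a)=\theta(y_2a)$, and so $(y_2a)^+\leq\theta(l)$. Now
$(y_2a)^+=(y_2a^+)^+$, so by Lemma~\ref{lem:dom} the loop $(v,(y_2a)^+)$
lies in $\cl\ed{ya^+}$. Rule (R1) yields $v\ed l$.
\end{proof}

\begin{lem}\label{lem:cancel}
If $q(z)=q(y)$ and $\ed z\subseteq\cl\ed{ya}$, then
$\ed z\subseteq\cl\ed{ya^+}$.
\end{lem}
\begin{proof}
Put $r=q(y)$ and $D=\cl\ed{ya^+}$. Call a pair $(u,b)$ of words
\emph{admissible} if
\[q(u)=r,\qquad \ed u\subseteq D,\qquad (r,b^+)\in D.\]
The pair $(y,a)$ is admissible. For any admissible pair,
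Lemma~\ref{lem:junction} gives $K(u,b)\subseteq D$.

We claim that if $(u,b)$ is admissible, then the result of applying a rule
to $\ed{ub}$ is $\ed{u'b'}$ for an admissible pair $(u',b')$. Put
$K=K(u,b)$. If $K$ is non-empty, let $l$ label a closed path at $r$ with
$r\ed l=K$, and replace $(u,b)$ by $(ul,lb)$. This does not change
$\ed{ub}$. The new pair is admissible, because $(lb)^+=\theta(lb^+)$ and
$r\ed{lb^+}\subseteq D$, so that (R1) applies. We may thus assume that $K$
is contained in both of the \emph{parts} $\ed u$ and $r\ed b$.

A vertex visited by both parts lies in the strong component of $r$. It
follows that the premise of the rule lies wholly in one part. For (R0)
this is trivial. A premise of (R1) is a closed path. If it meets the
component of $r$ it lies in $K$; otherwise each of its vertices is visited
by just one part, and the same part contains all its edges. A premise of
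(R2) or (R3) consists of an edge and a loop at one of its ends. Either
the loop is in $K$, and so in both parts, or its vertex is visited by just
one part, which contains both edges.

Apply Lemma~\ref{lem:expand} to a part containing the premise. If this is
$\ed u$, the new edges lie in the closed set $D$. If it is $r\ed b$, then
$\theta(b)$, and hence $b^+$, is unchanged. This proves the claim.

By the claim there is an admissible pair $(u,b)$ with
$\ed z\subseteq\ed{ub}$. An edge of $\ed z$ that lies in $r\ed b$ can be
reached from $r$ along $b$, and leads back to $r$ along $z$. It therefore
lies in $K(u,b)\subseteq D$. All other edges of $\ed z$ lie in
$\ed u\subseteq D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adequate}]
By (R0) and (R1), $[1]$ is an identity for $N$. By Lemma~\ref{lem:value},
$[p]\mapsto\theta(p)$ is a well-defined morphism of monoids onto $M$. If
$\gamma(p)=1$, then $\theta(p)\in E$ and $[p]=[\theta(p)]$ by (R1). So the
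elements with second coordinate $1$ are the $[e]$ with $e\in E$. They form
a copy of $E$ and include all the idempotents of $N$.

Lemma~\ref{lem:dom} gives $[a^+][a]=[a]$. If $[y][a]=[z][a]$, then
$\gamma(y)=\gamma(z)$, and Lemma~\ref{lem:cancel} gives
$\ed{za^+}\subseteq\cl\ed{ya^+}$. By symmetry $[y][a^+]=[z][a^+]$. Thus
$N$ is left adequate with $[a]^+=[a^+]$. In the two-sided case the rules
are unchanged on reversing all words and edges and exchanging $+$ with
$*$, so the dual statement holds too. The map $N\to M$ therefore preserves
the unary operations, and it is injective on projections.
\end{proof}

\section{Proper covers}\label{sec:covers}

We keep the notation of Section~\ref{sec:adequate}, and now choose $Q$ and
$G$ so that $N$ is proper.

Call the second coordinate of an element of $\mathcal C\rtimes G$ its
degree, and put $(A,g)\wedge(B,g)=(A\wedge B,g)$. This operation satisfies
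the interchange law. Call a pair $(m,n)$ of elements of $N$ of equal
degree \emph{good} if it is a product of compatible pairs and
$m\wedge n\in N$. Products of good pairs are good. So are the pairs
$([x],[x])$ for $x\in X$ and $([e],[f])$ for $e,f\in E$, as
$[e]\wedge[f]=[ef]$. By Theorem~\ref{thm:adequate}, if \emph{every} pair
of equal degree is good, then degree is a tight meet grading of $N$ by
$G$.

\subsection{Covers over free groups}

\begin{them}\label{thm:cover}
Every (left) Ehresmann monoid has a cover $P(G,\X,\Y,\Z)$, where the
quadruple is tight and $G$ is a free group.
\end{them}
\begin{proof}
Let $G=Q$ be the free group on $X$. Then $q(p)=1$ only if all the letters
of $p$ lie in $E$, so \eqref{eq:pure} holds. Two elements of $N$ of equal
degree have the forms $[e_0x_1e_1\cdots x_ne_n]$ and
$[f_0x_1f_1\cdots x_nf_n]$ with the same $x_i\in X$. They therefore form a
good pair, and Theorem~\ref{thm:P} applies.
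\end{proof}

\begin{cor}\label{cor:free}
Let $\mathbf V$ be a variety of (left) Ehresmann monoids defined by
identities of the form $u^+=v^+$. Every cover of a member of $\mathbf V$
lies in $\mathbf V$. The free objects of $\mathbf V$ are proper and (left)
adequate, and embed as semigroups in semidirect products of semilattices
by free groups.
\end{cor}
\begin{proof}
The first statement holds because covers separate projections. Let $M$ be
free in $\mathbf V$ on $X$, and let $N$ be the cover just constructed. The
subalgebra of $N$ generated by $\{[x]:x\in X\}$ maps onto $M$, so it
contains every projection and is $N$. Since $N\in\mathbf V$ and $M$ is
free, $N\to M$ is an isomorphism.
\end{proof}

With no identities this recovers the adequacy of the free objects
\cite{K1,K2} and the embedding theorem of \cite{GJ}. It also applies to
the identity $(xy^+z^+)^+=(xy)^+(xz)^+$, singled out in the final section
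of \cite{GGW}, with or without its dual. For the one-sided free objects in
that case see \cite{He}.

\subsection{Covers over finite groups}

\begin{them}\label{thm:finite}
The following are equivalent for a finite (left) Ehresmann monoid $M$:
\begin{enumerate}
\item[(i)] every idempotent of $M$ is a projection;
\item[(ii)] $M$ is a morphic image of a finite (left) adequate monoid;
\item[(iii)] $M$ has a finite proper cover $N$ with $N/\sigma$ a group;
\item[(iv)] $M$ has a cover $P(G,\X,\Y,\Z)$, where the quadruple is tight
and $G$ and $\X$ are finite.
\end{enumerate}
\end{them}

Two paths with the same value in a finite group may look quite different.
Theorem~\ref{thm:abo} supplies a walk lying in both, but we need control
over which edges it follows backwards. Let $\Delta$ and $H$ be as in that
theorem, and let $h$ be the value of a walk from $s$ to $t$. Say that an
edge $b$ \emph{splits} $(s,h,t)$ if $h$ is the value of a walk
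$\pi_0b\pi_1$ from $s$ to $t$, where the walks $\pi_0$ and $\pi_1$ have no
vertex in common. An empty walk is counted as having one vertex.

\begin{lem}\label{lem:split}
There is a walk from $s$ to $t$, with value $h$ and set of edges $C(h)$,
that follows no edge splitting $(s,h,t)$ backwards.
\end{lem}
\begin{proof}
Suppose first that $b$ splits $(s,h,t)$, by means of walks $\pi_0,\pi_1$
with values $h_0,h_1$. By Theorem~\ref{thm:abo}(c) we may assume that the
set of edges of $\pi_i$ is $C(h_i)$. Since $\rho_{C(h_i)}(h)=h_i$, we have
$C(h_i)\subseteq C(h)\subseteq C(h_0)\cup\{b\}\cup C(h_1)$. Also
$b\in C(h)$, because some walk within $C(h)$ joins $s$ to $t$. Hence
\begin{equation}\label{eq:split}
C(h)=C(h_0)\sqcup\{b\}\sqcup C(h_1).
\end{equation}
Deleting $b$ from the graph $C(h)$ thus leaves two connected components,
spanned by $\pi_0$ and $\pi_1$.

We now use induction on $|C(h)|$. If no edge splits $(s,h,t)$, apply
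Theorem~\ref{thm:abo}(c). Otherwise take $b,\pi_0,\pi_1$ as above, with
$b$ running from $s'$ to $t'$. Let $\omega_0$ and $\omega_1$ be walks
given by induction for $(s,h_0,s')$ and $(t',h_1,t)$. We show that
$\omega_0b\omega_1$ is as required. It uses $b$ only once, and forwards.

Let $b'\neq b$ be another splitting edge, with walks $\pi_0',\pi_1'$
chosen in the same way. By \eqref{eq:split} applied to $b'$, we have
$b'\in C(h)$. Suppose that $b'\in C(h_0)$; the case $b'\in C(h_1)$ is
symmetric. The walk $b\pi_1$ lies in $C(h)$, avoids $b'$ and ends at $t$,
so it lies in the component spanned by $\pi_1'$. Therefore
\[\pi_0'\,b'\,(\pi_1'\pi_1^{-1}b^{-1})\]
is a walk from $s$ to $s'$ with value $h_0$ which shows that $b'$ splits
$(s,h_0,s')$. So $\omega_0$ does not follow $b'$ backwards, and $\omega_1$
does not use $b'$ at all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
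Clearly (iv) implies (ii), and it implies (iii) because a submonoid of a
finite group is a group. In the finite monoids of (ii) and (iii) every
idempotent is a projection. Idempotents lift along surjective morphisms of
finite monoids, so each of (ii) and (iii) implies (i).

Assume (i), and let $X$ be a copy of $M$.

\emph{Choice of $Q$.} By Theorem~\ref{thm:ash}, $M$ is an image of a
subsemigroup $S$ of a finite $E$-unitary inverse semigroup $I$. Lift each
letter of $X\cup E$ to $S$, choosing idempotent lifts for the letters in
$E$. Let $q$ send a word to the image of its lift in the group $I/\sigma$,
and let $Q$ be the image of $q$. If $q(p)=1$, then the lift of $p$ is
idempotent. So $\theta(p)$ is idempotent, and \eqref{eq:pure} follows from
(i).

\emph{Choice of $G$.} Let $\Delta$ be the subgraph of $\Gamma$ with edges
$Q\times X$, and let $H$ be given by Theorem~\ref{thm:abo}. Then $Q$ acts
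on $H$. As in \cite{ABO}, let $G$ be the subgroup of $H\rtimes Q$
generated by the elements $\gamma(x)=((1,x),q(x))$ for $x\in X$. For a
word $w$ over $X\cup X^{-1}$ we have $\gamma(w)=(h,q(w))$, where $h$ is
the value of the walk from $1$ labelled $w$.

The cover $N$ of Theorem~\ref{thm:adequate} is now finite. By
Theorem~\ref{thm:P}, it remains to show that $([p],[p'])$ is good whenever
$\gamma(p)=\gamma(p')=(h,t)$. Inserting the letter $1$ where necessary, we
may assume that every vertex of $\ed p$ and of $\ed{p'}$ carries a loop.

\emph{A common walk.} An edge of $\ed p$ that lies on no closed path in
$\ed p$ splits $(1,h,t)$, and likewise for $p'$. Also
$C(h)\subseteq\ed p\cap\ed{p'}$. So Lemma~\ref{lem:split} gives a word
\[w=x_1^{\delta_1}\cdots x_m^{\delta_m}\qquad(x_i\in X,\ \delta_i=\pm1)\]
with $\gamma(w)=(h,t)$ whose walk lies in $\ed p\cap\ed{p'}$, and in which
each edge followed backwards lies on a closed path in $\ed p$ and on one
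in $\ed{p'}$. Let $1=v_0,v_1,\dots,v_m=t$ be the vertices of this walk.

\emph{Rewriting $p$ and $p'$ along the walk.} Put $k=2|G|$. Let $l_i$ be
the $k$th power of the label of a closed path at $v_i$ using exactly the
edges of the strong component of $v_i$ in $\ed p$. Then $\gamma(l_i)=1$.
If $\delta_i=1$, put $c_i=x_i$. If $\delta_i=-1$, choose a path in $\ed p$
from $v_{i-1}$ to $v_i$, with label $s_i$ say, and put
$c_i=s_i(x_is_i)^{k-1}$. In either case
$\gamma(c_i)=\gamma(x_i)^{\delta_i}$.

The word $\tilde p=l_0c_1l_1\cdots c_ml_m$ satisfies
$\gamma(\tilde p)=\gamma(p)$ and $\ed{\tilde p}\subseteq\ed p$. Any walk
from $1$ to $t$ in $\ed p$ meets every strong component and uses every
joining edge. Hence $\ed{\tilde p}=\ed p$, and
\[[p]=[l_0][c_1][l_1]\cdots[c_m][l_m].\]
In the same way, from the same walk,
$[p']=[l_0'][c_1'][l_1']\cdots[c_m'][l_m']$.

\emph{The factors form good pairs.} Each $([l_i],[l_i'])$ is a pair of
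projections, and if $\delta_i=1$ then $c_i=c_i'=x_i$. Let $\delta_i=-1$,
and drop the subscripts. Both $\ed c$ and $\ed{c'}$ contain the edge
$(q(x)^{-1},x)$, so $\ed{cxc'}=\ed c\cup\ed{c'}=\ed{c'xc}$. Thus
\[[c]\wedge[c']=[cxc']=[c'xc]\in N,\]
and similarly $[cxc]=[c]$. Now $[cx]$ has degree $1$, so it is a
projection. From $[cx][c]=[c]$ and $[c]^+[cx]=[cx]$ we obtain
$[c]^+=[cx]$. Dually $[c]^*=[xc]$, and the same holds for $c'$. Therefore
\[[c]^+[c']=[cxc']=[c'xc]=[c']^+[c],\qquad
[c][c']^*=[cxc']=[c'xc]=[c'][c]^*.\]
So $([c],[c'])$ is good, and hence so is $([p],[p'])$.
\end{proof}

\section{Finite proper covers over arbitrary monoids}\label{sec:criterion}

A finite (left) Ehresmann monoid $M$ with idempotents outside $E$ may
still have a finite proper cover, whose quotient by $\sigma$ will not be a
group. We determine exactly when this happens.

In this section a \emph{word} is a sequence $w=a_1\dots a_n$ of $n\geq0$
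elements of $M$. Its \emph{positions} are $0,\dots,n$, and a
\emph{labelling} is a tuple $\lambda\in E^{n+1}$. Labellings are
multiplied pointwise. Put
\[w_\lambda=\lambda_0a_1\lambda_1\cdots a_n\lambda_n\in M,\qquad
V(w)=\{w_\lambda:\lambda\in E^{n+1}\}.\]
Labelled words are concatenated by multiplying the two labels at the
junction. Notice that $V(uv)=V(u)V(v)$.

\begin{them}\label{thm:criterion}
A finite (left) Ehresmann monoid $M$ has a finite proper cover if and only
if it satisfies the following condition:
\begin{enumerate}
\item[(F)] if $V(w)V(w)=V(w)$, then
$xw_\lambda w_\mu y=xw_{\lambda\mu}y$ for all $x,y\in V(w)$ and all
labellings $\lambda,\mu$ of $w$.
\end{enumerate}
This condition is decidable.
\end{them}

\begin{lem}\label{lem:necessary}
If $M$ has a finite cover $N$ with a meet grading, then \textup{(F)}
holds.
\end{lem}
\begin{proof}
Let $z$ be an idempotent degree and let $x,a,b,y\in N_z$. We first show
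that
\begin{equation}\label{eq:idem}
xaby=x(a\wedge b)y.
\end{equation}
Put $d=a\wedge b$. The factorisations $(xa)by$ and $xa(by)$ give
$xaby=(xa\wedge x)d(y\wedge by)\leq xdy$. On the other hand, splicing
$(xd)y$ with $x(dy)$ gives $xdy\leq xddy\leq xaby$.

Now let $V=V(w)$ satisfy $VV=V$. Lift the letters of $w$ to $N$ and
identify the projections of $N$ with $E$. Each $w_\lambda$ then lifts to
an element $\hat w_\lambda$. All these have the same degree $t$, and
$\hat w_\lambda\wedge\hat w_\mu=\hat w_{\lambda\mu}$ by the interchange
law. Choose $k\geq1$ with $z=t^k$ idempotent. As $V=V^k$, every element of
$V$ lifts to $N_z$. So \eqref{eq:idem} gives $xaay=xay$ for all
$x,a,y\in V$. Using this, and \eqref{eq:idem} for $\hat w_\lambda^k$ and
$\hat w_\mu^k$, we obtain
\[xw_\lambda w_\mu y=xw_\lambda^kw_\mu^ky=xw_{\lambda\mu}^ky
=xw_{\lambda\mu}y.\qedhere\]
\end{proof}

For the converse we sort words into types. Positions $i$ and $j$ of $w$
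are \emph{equivalent} if, for every labelling $\nu$ and every $e\in E$,
multiplying $\nu_i$ by $e$ gives the same value in $M$ as multiplying
$\nu_j$ by $e$. Number the equivalence classes $1,\dots,r$ in order of
first occurrence. For a labelling $\lambda$, let $\bar\lambda\in E^r$ list
the products of $\lambda$ over the classes. Labels may be moved one at a
time within a class, so $w_\lambda=f(\bar\lambda)$ for a unique function
$f:E^r\to M$. The \emph{type} $\tau(w)$ consists of $r$, the function $f$,
and the number of the class of the last position.

\begin{lem}\label{lem:types}
Each class of $u$, and each class of $v$, lies in a class of $uv$. The
resulting maps between class numbers, and the type $\tau(uv)$, depend only
on $\tau(u)$ and $\tau(v)$.
\end{lem}
\begin{proof}
Divide the positions of $uv$ into \emph{cells}: these are the classes of
$u$ and of $v$, with the two classes containing the junction merged.
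Labels may be moved within a cell without changing the value. Let $f$ and
$f'$ be the functions of $u$ and $v$. The value of a labelling of $uv$
whose products over the cells are given by $\xi$ is then
$f(\xi|_u)f'(\xi|_v)$. This function of $\xi$ determines which cells are
equivalent. It depends only on $\tau(u)$ and $\tau(v)$, as do the order in
which the cells first occur and the cell of the last position.
\end{proof}

Thus the types form a monoid $T$, generated by the types of the finitely
many letters.

\begin{lem}\label{lem:bounded}
If \textup{(F)} holds, then $T$ is finite.
\end{lem}
\begin{proof}
The set $V(w)$ is the image of the function in $\tau(w)$. So
$\tau(w)\mapsto V(w)$ is a morphism from $T$ to a finite monoid, and we
may use Theorem~\ref{thm:brown}. Let $w_1,\dots,w_m$ be words of length at
most $L$ such that all the $V(w_i)$ equal one set $V$ with $VV=V$. Only
finitely many types have a given number of classes. It therefore suffices
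to show that any concatenation $u$ of $n$ blocks, each of them some $w_i$,
has at most $(m+2)(L+1)$ classes.

Suppose that blocks $j$ and $j'$ are the same word $w$, where $1<j<j'<n$,
and fix a position $i$ of $w$. We show that its two copies are equivalent
in $u$, which gives the required bound. A labelling of $u$ has value
$b_1\cdots b_n$, where $b_1,\dots,b_n\in V$ are the values of the labelled
blocks. Given $e\in E$, let $c\in V$ be the value of $w$ with label $e$ at
position $i$ and $1$ elsewhere. By (F), multiplying by $e$ the label at
position $i$ of block $j$ has the effect of inserting $c$ after $b_j$.
Doing so in block $j'$ inserts $c$ after $b_{j'}$. But (F) implies that
$xaby=xbay$ for all $x,a,b,y\in V$, so the two results are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Necessity is Lemma~\ref{lem:necessary}. Assume (F). By
Lemmas~\ref{lem:types} and~\ref{lem:bounded}, concatenation of labelled
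words makes the set of pairs $(\tau(w),\bar\lambda)$ a finite monoid.
Pairs of the same type can be represented on the same word, and their
pointwise product is a semilattice operation satisfying the interchange
law.

Identify $(\tau(w),\bar\lambda)$ with $(\tau(w),\bar\mu)$ whenever
$w_{\lambda\nu}=w_{\mu\nu}$ for all labellings $\nu$; this condition
depends only on the two pairs. The identification respects pointwise
products. It respects concatenation, since each labelling of $uv$ is a
concatenation of labellings of $u$ and $v$. Let $N$ be the quotient. Then
$\theta(\tau(w),\bar\lambda)=w_\lambda$ defines a morphism of monoids from
$N$ onto $M$. It maps the elements having the type of the empty word
isomorphically onto $E$, and we identify them with $E$.

Put $n^+=\theta(n)^+$ and $n^*=\theta(n)^*$ for $n\in N$. By
\eqref{eq:mono} we have $(w_\lambda)^+w_{\lambda\nu}=w_{\lambda\nu}$ for
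all $\nu$, which says that $n^+n=n$. Dually $nn^*=n$. The remaining
defining identities equate elements of $E$, so they are inherited from
$M$. Hence $N$ is a finite cover of $M$, with a meet grading by $T$. Two
elements of equal degree are labellings of one word, and so form a product
of compatible pairs of the forms $(e,f)$ and $(n,n)$. Thus $N$ is proper.

Finally, put $R(w)=\{(w_\lambda,w_\mu,w_{\lambda\mu}):\lambda,\mu\}
\subseteq M^3$. Then $R(uv)=R(u)R(v)$, so the finitely many sets $R(w)$
can be computed from those of the empty word and the letters. Whether (F)
holds for $w$ depends only on $R(w)$.
\end{proof}

\begin{ex}
The Ehresmann monoid of all binary relations on a finite set with at least
two points has no finite proper cover, in either the one-sided or the
two-sided sense. Let $w$ be the single letter $\nabla$, the universal
relation. Then $V(w)$ consists of the relations $A\times B$, and
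$V(w)V(w)=V(w)$. For non-empty projections $e,f$ with $ef=\emptyset$, we
have $\nabla(e\nabla)(f\nabla)\nabla=\nabla$, whereas
$\nabla(ef\nabla)\nabla=\emptyset$. So (F) fails.
\end{ex}

\section{Main theorem and further directions}\label{sec:main}

The Main Theorem is now proved. Part (1) is Theorem~\ref{thm:cover} and
part (2) is Theorem~\ref{thm:finite}, each read together with
Theorem~\ref{thm:P}. Part (3) is Corollary~\ref{cor:P}, part (4) is
Theorem~\ref{thm:embed}, and part (5) is Theorem~\ref{thm:criterion}.

The embeddings in semidirect products are embeddings of semigroups. The
inclusion of $P(G,\X,\Y,\Z)$ in the inverse semigroup $\X\rtimes G$ cannot
send $a^+$ to $aa^{-1}$ in general, since that would force the ample
identity. The unary operations are recovered instead from (Q3) and (Q4).

\begin{rem}\label{rem:compare}
Our class of proper left Ehresmann monoids and the class of those with a
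proper basis \cite{GGW} both contain the free objects, but neither class
contains the other. Let $T$ be a non-trivial group acting trivially on
$E=\{1,e\}$, and let $1\neq t\in T$. In $\mathcal P_\ell(T,E)$, which has
a proper basis, the normal form $tet^{-1}$ is $\sigma$-related to $1$ but
is not a projection. So this monoid is not proper in our sense. On the
other hand, the proper inverse monoid $T\times E$ has no basis. A basis
would contain $e$, some unit $t\neq 1$, and $te$; then $te$ and $e\cdot t$
would be different canonical forms of one element.
\end{rem}

\begin{rem}
The covering theorems apply to semigroups. Given a (left) Ehresmann
semigroup $S$, adjoin a new identity and take $X$ to be a copy of $S$ in
Section~\ref{sec:covers}. Only $[1]$ is mapped to the new identity, so
$N\setminus\{[1]\}$ is a (left) adequate cover of $S$ inside a semidirect
product of a semilattice by a group. It can be chosen finite when $S$ is
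finite and all its idempotents are projections.
\end{rem}

Theorem~\ref{thm:embed} holds for every proper monoid, but our $P$-theorem
assumes adequacy and a grading by a group.

\begin{question}
Is there a description of all proper Ehresmann monoids in terms of a
monoid acting on both sides of a semilattice?
\end{question}

Condition (F) involves words of unbounded length.

\begin{question}
Can the finite Ehresmann monoids having a finite proper cover be defined
by finitely many pseudoidentities?
\end{question}

For inverse monoids, the finite covering theorem is elementary and the
finite $F$-inverse covering theorem is not. Our proof of the former for
adequate monoids uses the groups constructed for the latter.

\begin{question}
Can the existence of finite $F$-inverse covers be deduced from
Theorem~\ref{thm:finite}?
\end{question}

\end{document}
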